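\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,booktabs,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\N}{\mathbb Z_{\geq1}}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\myqed}{\hfill\(\blacktriangle\)}

\title{The Capacity of Sticky Channels\\ at Low and High Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the \(q\)-ary sticky channels whose Shannon capacity equals their zero-error capacity, with no assumption on the repetition law. This extends a theorem of Kova\v{c}evi\'c that requires arithmetic support and coefficientwise domination. We then compute capacities that exceed the zero-error capacity. For the geometric sticky channel and the elementary duplication channel, an explicit formula gives the capacity if and only if the replication probability is at most a threshold, which we identify. The binary thresholds are at least \(0.35\) and \(0.1\), respectively. We also find the capacity of the geometric channel at high noise for \(q\geq4\), and that of the Fuss--Catalan channels in two ranges below Kova\v{c}evi\'c's threshold.
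\end{abstract}

\section{Introduction}

\IEEEPARstart{F}{ew} channels with synchronization errors have a known capacity \cite{CR21}. Among the simplest are the \emph{sticky channels}, which replace each input symbol by \(K\geq1\) copies of itself, independently across symbols. The two standard examples are the \emph{elementary duplication channel}, where \(\Prb(K=2)=p=1-\Prb(K=1)\), and the \emph{geometric sticky channel}, where \(\Prb(K=k)=(1-p)p^{k-1}\).

Mitzenmacher \cite{Mit08} reduced sticky channels to memoryless channels acting on run lengths. Numerical bounds, achievable rates, and small-\(p\) expansions appear in \cite{Mit08,MTL12,ISW16,RA13}. Using the duality method of \cite{AG93,Che19}, Cheraghchi and Ribeiro \cite{CR19} derived analytical upper bounds for the two standard binary channels, whose exact capacities remained open. The first exact capacities of nontrivial repeat channels are due to Kova\v{c}evi\'c \cite{Kov26}. Let \(W_\ell\) be the law of the output length of a run of length \(\ell\), and let \(\lambda_{q,d}\) solve \((q-1)\sum_{r=1}^d\lambda^{-r}=1\). He proved that, if
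\begin{equation}
\supp(K)\subseteq1+d\mathbb Z_{\geq0},\qquad
W_\ell\geq\gamma W_{\ell+d}\quad\forall\ell,
\label{eq:old}
\end{equation}
with \(\gamma\geq\lambda_{q,d}^{-d}\), then the Shannon capacity \(C_q\) and the zero-error capacity \(C_{0,q}\) both equal \(\log\lambda_{q,d}\). Neither standard channel satisfies \eqref{eq:old}. Bouette, Pearson, Con, and Ribeiro \cite{BPCR26} subsequently obtained a zero-error regime and an exact low-noise formula for a different model, in which the noise added to a run does not depend on its length.

In this paper, we first remove both hypotheses in \eqref{eq:old}. The support of any repetition law determines, by a greedy rule, a set \(\cL\) of run lengths. Theorem~\ref{thm:criterion} shows that \(C_q=C_{0,q}\) exactly when these lengths have disjoint output supports and pass a relative-entropy test. In particular, equality never holds for a bounded nonconstant \(K\), while for the geometric channel
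\begin{equation}
C_q=\log(q-1)\iff p^{1/(1-p)}\geq\frac1{q-1}.
\label{eq:high}
\end{equation}

We then turn to the regime \(C_q>C_{0,q}\). For the geometric channel, put
\begin{align}
\varphi(u)&=\frac1{\log(1+u)}-\frac1{\log(1+\frac u{1-p})}
+\frac{\one\{u<p\}}{\log(1-\frac up)},\nonumber\\
f(y)&=\int_0^\infty\bigl(1-(1+u)^{-y}\bigr)\varphi(u)\frac{du}u,
\label{eq:fgeo}
\end{align}
and let \(\eta\in(0,1)\) solve
\begin{equation}
(q-1)\sum_{y\geq1}\eta^ye^{-f(y)}=1.
\label{eq:eta}
\end{equation}
Theorem~\ref{thm:geo} states that
\begin{equation}
C_q=\frac1{1-p}\log\frac1\eta\iff\eta\geq2p .
\label{eq:low}
\end{equation}
Theorem~\ref{thm:dup} is the analogous result for the duplication channel. To our knowledge, these are the first exact capacities of either channel at a nontrivial noise level.

For \(q=2\), the upper bounds in these two theorems are due to \cite{CR19}; our contribution is their achievability. It is stated in \cite{CR19} that the reference distributions behind the bounds are not channel output distributions. We show that, at the optimal value of their free parameter, this is true only above the threshold.

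Finally, Theorems~\ref{thm:fclow} and~\ref{thm:fchigh} partly solve the problem, posed in \cite{Kov26}, of finding the capacity of the Fuss--Catalan channels when it exceeds the zero-error value. For each of the three families, a range of parameters remains open.

\section{Operational Model and the Optimal Run-Length Law}

Logarithms are natural. Fix an alphabet size \(q\geq2\) and a random variable \(K\) in \(\N\). The capacity \(C=C_q\) is the supremum of the rates, per input symbol, achievable with vanishing error probability. The zero-error capacity is \(C_{0,q}=\limsup_n\frac1n\log M_0(n)\), where \(M_0(n)\) is the largest number of words of length \(n\) with pairwise disjoint sets of possible outputs.

Let \(S_\ell\) be a sum of \(\ell\) independent copies of \(K\). Write \(W_\ell\) for its law, \(B_\ell\) for its support, and \(G(z)=\E z^K\). For a distribution \(P\) on \(\N\) with finite mean and \(L\sim P\), set \(PW=\sum_\ell P(\ell)W_\ell\), \(I(P)=I(L;S_L)\), and
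\[
R(P)=\frac{I(P)+\log(q-1)}{\E_PL}.
\]
We use the run-length reduction of \cite{Mit08} in the form \cite[Thm.~1]{Kov26}: \emph{for every \(q\) and every repetition law, \(C\) is the supremum of \(R(P)\) over finitely supported \(P\).}

Call a pair \((Q,c)\) \emph{feasible} if \(Q\) is a distribution on \(\N\) and
\begin{equation}
D(W_\ell\Vert Q)\leq c\ell-\log(q-1)\qquad\forall\ell\geq1.
\label{eq:dual}
\end{equation}
The next lemma is the usual duality for capacity per unit cost \cite{AG93}. We prove it because both alphabets are infinite and we need the optimum to be attained.

\begin{lemma}[Optimal run-length law]
\label{lem:kkt}
\leavevmode
\begin{enumerate}
\item There is a unique \(P^*\) of finite mean with \(R(P^*)=C\). Finitely supported laws \(P_n\) with \(R(P_n)\to C\) have bounded means and converge to \(P^*\).
\item With \(Q^*=P^*W\), the pair \((Q^*,C)\) is feasible.
\item If \((Q,c)\) is feasible, then \(c\geq C\). Equality holds if and only if \(Q=PW\) for a distribution \(P\) on whose support \eqref{eq:dual} is tight. In that case \(P=P^*\).
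\end{enumerate}
\end{lemma}

\begin{IEEEproof}
Since \(W_1\neq W_2\), we have \(C>0\). The bound \(I(P)\leq H(P)\leq1+\log\E_PL\) then shows that a maximizing sequence has bounded means.

The set \(\{P:\E_PL\leq M\}\) is compact in total variation, and \(I\) is continuous on it. Indeed, put \(L_N=\min\{L,N\}\) and \(\epsilon=\Prb(L\geq N)\leq M/N\). Then \(I(L_N;S_L)\) is continuous in \(P\), because \(L_N\) takes finitely many values, and
\[
0\leq I(P)-I(L_N;S_L)\leq H(L\mid L_N)\leq\epsilon\Bigl(1+\log\frac M\epsilon\Bigr).
\]
Hence \(\Phi(P)=I(P)+\log(q-1)-C\,\E_PL\) is upper semicontinuous on this set. By truncation, \(\Phi\leq0\) for all laws of finite mean. Thus every limit point of a maximizing sequence satisfies \(\Phi=0\).

Let \(P^*\) be any law with \(\Phi(P^*)=0\). We use the identity
\begin{equation}
\sum_\ell P(\ell)D(W_\ell\Vert Q)=I(P)+D(PW\Vert Q).
\label{eq:comp}
\end{equation}
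For \(P_\epsilon=(1-\epsilon)P^*+\epsilon\delta_\ell\), it gives
\[
0\geq\Phi(P_\epsilon)\geq\epsilon\bigl[D(W_\ell\Vert P_\epsilon W)+\log(q-1)-C\ell\bigr].
\]
Dividing by \(\epsilon\) and letting \(\epsilon\to0\) proves 2), by lower semicontinuity of divergence. The \(P^*\)-average of the resulting inequalities is the equality \(\Phi(P^*)=0\), so they are tight on \(\supp P^*\).

For a feasible \((Q,c)\), \eqref{eq:comp} yields \(D(Q^*\Vert Q)\leq(c-C)\E_{P^*}L\). Thus \(c\geq C\), and \(c=C\) forces \(Q=Q^*\). In particular, all maximizers have the same output law. The generating function \(\sum_\ell P(\ell)G(z)^\ell\) of \(PW\) determines \(P\), which completes 1).

Finally, let \(Q=PW\), with \eqref{eq:dual} tight on \(\supp P\). From \(Q\geq P(\ell)W_\ell\) we get \(P(\ell)\leq(q-1)e^{-c\ell}\). So \(P\) has finite mean and \(R(P)=c\), whence \(c=C\).
\end{IEEEproof}

\section{Zero-Error Capacity and a Complete Criterion}

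Let \(a=\min\supp(K)\), so that \(\min B_\ell=a\ell\). Define \(\cL\subseteq\N\) recursively by
\[
\ell\in\cL\iff a\ell\notin B_m\ \text{ for all }m\in\cL\text{ with }m<\ell.
\]
Then \(1\in\cL\), and there is a unique \(\lambda\geq q-1\) such that
\[
Q_\cL=(q-1)\sum_{m\in\cL}\lambda^{-m}W_m
\]
is a probability distribution.

\begin{theorem}[Complete criterion]
\label{thm:criterion}
For every \(q\geq2\) and every repetition law, \(C_q=C_{0,q}\) if and only if the sets \(B_m\), \(m\in\cL\), are pairwise disjoint and
\begin{equation}
D(W_\ell\Vert Q_\cL)\leq\ell\log\lambda-\log(q-1)\qquad\forall\ell\geq1.
\label{eq:test}
\end{equation}
In that case both capacities equal \(\log\lambda\).
\end{theorem}

\begin{IEEEproof}
Suppose the two conditions hold. The words whose run lengths all lie in \(\cL\) form a zero-error code. Their generating function is \(\frac q{q-1}\sum_{k\geq1}\bigl((q-1)\sum_{m\in\cL}z^m\bigr)^k\), with radius of convergence \(1/\lambda\). Hence \(C_{0,q}\geq\log\lambda\), while \(C_q\leq\log\lambda\) by Lemma~\ref{lem:kkt}.

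Conversely, suppose \(C_{0,q}=C\). Put
\[
g_\ell=C\ell-\log(q-1)+\log Q^*(B_\ell).
\]
By Lemma~\ref{lem:kkt},
\begin{equation}
g_\ell\geq D\bigl(W_\ell\,\Vert\,Q^*(\cdot\mid B_\ell)\bigr)\geq0.
\label{eq:g}
\end{equation}
We first show that \(g_\ell=0\) on \(\supp P^*\), using a form of Shannon's packing bound \cite{Sha56}.

Take zero-error codes of size \(e^{nC-o(n)}\) along a sequence of lengths \(n\). The multiset of run lengths of a word is one of the \(e^{o(n)}\) partitions of \(n\). A word with \(k\) runs has one of \(q(q-1)^{k-1}\) run-symbol sequences. We can therefore pass to a subcode \(\mathcal C_n\) in which both are fixed and
\begin{equation}
\log|\mathcal C_n|+k\log(q-1)\geq nC-o(n).
\label{eq:subcode}
\end{equation}
Let \(P_n\) be the common empirical distribution of the run lengths; its mean is \(n/k\). A uniformly chosen codeword is determined by its \(k\) output run lengths. Memorylessness and the concavity of \(I\) thus give \(\log|\mathcal C_n|\leq kI(P_n)\). Hence \(R(P_n)\to C\), so \(P_n\to P^*\) and \(n/k\) is bounded.

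The boxes \(B_{\ell_1}\times\cdots\times B_{\ell_k}\) of distinct codewords are disjoint. Measuring them with \((Q^*)^{\otimes k}\) gives
\[
\log|\mathcal C_n|+k\log(q-1)\leq nC-k\sum_\ell P_n(\ell)g_\ell.
\]
Together with \eqref{eq:subcode}, this shows that \(\sum_\ell P_n(\ell)g_\ell\to0\), which proves the claim.

By \eqref{eq:g}, for \(m\in\supp P^*\) we now have
\[
W_m(y)=\frac{e^{Cm}}{q-1}\,Q^*(y)\one\{y\in B_m\}.
\]
Put \(\omega_m=P^*(m)e^{Cm}/(q-1)\). Feasibility makes \(Q^*\) positive on every \(B_\ell\), so \(Q^*=P^*W\) becomes
\begin{equation}
\sum_m\omega_m\one\{y\in B_m\}=1\qquad\forall y\in\bigcup_\ell B_\ell.
\label{eq:tiling}
\end{equation}
At \(y=a\ell\), this reads \(\omega_\ell=1-\sum_{m<\ell}\omega_m\one\{a\ell\in B_m\}\). Since \(\omega_\ell\geq0\), induction gives \(\omega_\ell=\one\{\ell\in\cL\}\). Disjointness now follows from \eqref{eq:tiling}. Moreover, \(e^C=\lambda\) and \(Q^*=Q_\cL\), so \eqref{eq:test} holds.
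\end{IEEEproof}

Under \eqref{eq:old} with any \(\gamma>0\), we have \(\cL=\{1,\ldots,d\}\), and \eqref{eq:test} becomes \(D(W_{r+jd}\Vert W_r)\leq jd\log\lambda\) for \(1\leq r\leq d\) and \(j\geq1\). This is \cite[Prop.~4]{Kov26}, and it holds when \(\gamma\geq\lambda^{-d}\).

\begin{corollary}
\label{cor:finite}
If \(K\) is nonconstant and \(C_q=C_{0,q}\), then \(\cL\) is finite and \(K\) is unbounded.
\end{corollary}

\begin{IEEEproof}
Take \(a'>a\) in \(\supp(K)\) and put \(j=a'-a\). If at least \(a\) summands of \(S_{m-j}\) equal \(a'\), replace \(a\) of them by \(a'\) summands equal to \(a\). This shows that \(S_{m-j}\in B_m\). Thus \(\alpha=W_{m-j}(B_m)\) tends to one exponentially fast in \(m\). For \(m\in\cL\), data processing gives
\begin{align*}
D(W_{m-j}\Vert Q_\cL)&\geq-\alpha\log Q_\cL(B_m)-h(\alpha)\\
&=m\log\lambda-\log(q-1)-o(1),
\end{align*}
where \(h\) is the binary entropy. Since \(\log\lambda=C>0\), this violates \eqref{eq:test} for large \(m\). So \(\cL\) is finite. By \eqref{eq:test}, the sets \(B_m\), \(m\in\cL\), cover every \(B_\ell\), so \(K\) is unbounded.
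\end{IEEEproof}

\begin{corollary}[Geometric channel, high noise]
\label{cor:high}
The geometric sticky channel satisfies \eqref{eq:high}.
\end{corollary}

\begin{IEEEproof}
Any two run lengths are confusable, so \(\cL=\{1\}\) and \(C_{0,q}=\log(q-1)\). The test is \(D(W_\ell\Vert W_1)\leq(\ell-1)\log(q-1)\), and
\[
D(W_\ell\Vert W_1)=\frac{\ell-1}{1-p}\log\frac1p-\bigl(H(W_\ell)-H(W_1)\bigr).
\]
The entropy difference is nonnegative and \(O(\log\ell)\).
\end{IEEEproof}

\begin{remark}[Arithmetic support is not necessary]
\textnormal{Let \(\Prb(K=k)\propto2^{-k}\) on the positive integers \(k\equiv\pm2\pmod5\). Then \(B_1\) and \(B_2\) partition \(\{2,3,\ldots\}\), so \(\cL=\{1,2\}\) and \(Q_\cL(y)\geq(q-1)\lambda^{-2}2^{-y}\) for \(y\geq2\). Condition \eqref{eq:test} is an equality for \(\ell\leq2\), and it holds for \(\ell\geq3\) once \(q-1\geq8^{\E K}\). Then \(C_q=\log\lambda_{q,2}\), although the support lies in no progression with difference greater than one.\myqed}
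\end{remark}

\section{Lagrangian Repetition Laws}

\subsection{The Laws and Their Entropies}

Fix integers \(b\geq0\) and \(d\geq1\), and \(p\in(0,1)\) with \(bp<1\). Write \(s=1-p\). In a random forest with \(\ell\) roots, let each vertex be marked with probability \(p\), independently. Marked vertices have \(b\) children and unmarked vertices have none. Let \(J\), \(M\), and \(N=J+M=\ell+bJ\) count the marked, unmarked, and all vertices. Then \(J\) has finite moments of all orders, and \cite{Dwa69,JC71}
\begin{equation}
\Prb(J=k)=\frac\ell{\ell+bk}\binom{\ell+bk}kp^ks^{\ell+(b-1)k}.
\label{eq:gnb}
\end{equation}
We consider the sticky channel with \(S_\ell=\ell+dJ\), for which
\[
\mu=\E K=1+\frac{dp}{1-bp}.
\]
The choices \((b,d)=(0,1)\) and \((1,1)\) give the duplication and geometric channels. The choice \(b=d+1\) gives the Fuss--Catalan channel of \cite{Kov26}, where \(p\) is called \(\beta\).

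Define
\[
\chi(t)=\frac1t+\frac{\one\{t<1\}}{\log(1-t)},\qquad t>0.
\]
On \((0,1]\) we have \(\chi(t)=\int_0^1t^{-1}(1-(1-t)^x)\,dx\), a power series with nonnegative coefficients. So \(\chi\) is convex there and increases from \(1/2\) to \(1\).

For \(0<w<1\), put \(v=pw^b\), \(\Delta=s+v-w\), and
\[
t_1=\frac\Delta{s+v},\quad t_2=\frac\Delta v,\quad t_3=\frac\Delta s,\quad
\tau_i=-\frac{t_i'}{t_i}.
\]
Let \(\nu=\nu_0+\nu_1\), where
\begin{align*}
\nu_0(w)&=\frac d{dw}\log\frac{\log w}{\log(1-t_1)},\\
\nu_1(w)&=\tau_2\chi(t_2)+\tau_3\chi(t_3)-\tau_1\chi(t_1).
\end{align*}
The following lemma rests on the log-gamma integral used for binomial-type entropies in \cite{Kne98,Che17,CR19}. What we need in addition is that the density is nonnegative.

\begin{lemma}[Entropy representation]
\label{lem:entropy}
We have \(\nu\geq0\) and
\begin{equation}
H(W_\ell)=\int_0^1(1-w^\ell)\nu(w)\,dw\qquad\forall\ell\geq1.
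\label{eq:entropy}
\end{equation}
\end{lemma}

\begin{IEEEproof}
Since \(\Delta'<0\) and \(\Delta(1)=0\), each \(t_i\) decreases to zero from an initial value at least one. Also
\begin{equation}
\tau_1=\tau_3+\frac{v'}{s+v},\quad\tau_2=\tau_3+\frac{v'}v,\quad
\frac{\tau_1}{t_1}=\frac{\tau_2}{t_2}+\frac{\tau_3}{t_3},
\label{eq:tau}
\end{equation}
the last relation being the derivative of \(1/t_1=1/t_2+1/t_3\). In particular, \(0<\tau_3\leq\tau_1\leq\tau_2\) and \(t_1<\min\{1,t_2,t_3\}\).

If \(t_2\leq1\), then \(\tau_2\chi(t_2)\geq\tau_1\chi(t_1)\). If \(t_2,t_3>1\), then \(\nu_1=\tau_1(1/t_1-\chi(t_1))\geq0\). If \(t_2>1\geq t_3\), then \(\tau_2\chi(t_2)\geq v'/\Delta\geq\tau_1-\tau_3\), and so \(\nu_1\geq(\tau_1-\tau_3)(1-\chi(t_1))\). Thus \(\nu_1\geq0\) in all cases. Moreover, \((1-w)\nu_1\) is bounded: \(\Delta\) has a simple zero at \(1\), and \(\tau_2\chi(t_2)\leq(v/\Delta)'\) is bounded near \(0\).

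With \(w=e^{-x}\), the function
\[
\theta(x)=-\log(1-t_1)=x+\log(s+pe^{-bx})
\]
is convex, with \(\theta(0)=0\) and \(\theta'(0)=1-bp>0\). Hence \(\theta(x)/x\) is nondecreasing from \(1-bp\) to \(1\). So \(\nu_0\) is nonnegative and integrable.

For \(z_1,z_2\in[0,1]\), decomposition at the roots gives \(\E z_1^Mz_2^J=w^\ell\), where \(w\) is the unique solution in \([0,1]\) of \(w=sz_1+pz_2w^b\). With \((X_1,X_2,X_3)=(N,J,M)\), it follows that
\begin{equation}
\E(1-t_i(w))^{X_i}=w^\ell\qquad\text{whenever }t_i(w)<1.
\label{eq:subst}
\end{equation}
By \eqref{eq:gnb}, \(H(W_\ell)\) equals
\[
\E\log\frac N\ell+\E\log\frac{J!\,M!}{N!}
\]
plus a constant multiple of \(\ell\). By Frullani's integral and \eqref{eq:subst}, the first term is
\begin{align*}
\int_0^\infty\frac{e^{-\ell t}-e^{-\ell\theta^{-1}(t)}}t\,dt
&=\int_0^\infty\ell e^{-\ell x}\log\frac x{\theta(x)}\,dx\\
&=\int_0^1(1-w^\ell)\nu_0(w)\,dw.
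\end{align*}
For the second term we use Malmst\'en's formula,
\[
\log n!=\int_0^1\bigl(nt-1+(1-t)^n\bigr)\Bigl(\frac1t-\chi(t)\Bigr)\frac{dt}t,
\]
whose integrand is nonnegative. Take \(n=X_i\), average, and substitute \(t=t_i(w)\). This gives
\[
\E\log X_i!=\int_0^1(t_i\E X_i-1+w^\ell)\Bigl(\frac1{t_i}-\chi(t_i)\Bigr)\tau_i\,dw.
\]
Each \(\E X_i\) is proportional to \(\ell\). By \eqref{eq:tau}, the second term is therefore \(\int_0^1(1-w^\ell)\nu_1\,dw\) plus a constant multiple of \(\ell\). So the two sides of \eqref{eq:entropy} differ by a constant multiple of \(\ell\). Both are \(O(\log\ell)\), and the constant is zero.
\end{IEEEproof}

\subsection{A Capacity Formula and Its Validity Test}

For real \(y\geq0\), define
\begin{equation}
f(y)=\int_0^1\bigl(1-G^{-1}(w)^y\bigr)\nu(w)\,dw.
\label{eq:f}
\end{equation}
This function is increasing and concave, with \(f(0+)=0\). Since \(\E z^{S_\ell}=G(z)^\ell\) and \(S_\ell\geq\ell\), Lemma~\ref{lem:entropy} gives
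\begin{equation}
f(\ell)\leq\E f(S_\ell)=H(W_\ell).
\label{eq:Ef}
\end{equation}
As \(H(W_\ell)\leq\frac12\log\ell+O(1)\), the series \(\sum_ye^{-f(y)}\) diverges. Hence \eqref{eq:eta} has a unique root \(\eta\in(0,1)\). The bounds \(0\leq f(y)\leq yH(K)\), valid for \(y\geq1\), imply
\begin{equation}
1/q\leq\eta\leq e^{H(K)}/q.
\label{eq:etabounds}
\end{equation}
Let \(Z\in(0,1]\) be the product of \(G^{-1}(w)\) over the points \(w\) of a Poisson process with intensity \(\nu\). By Campbell's formula,
\begin{equation}
\E Z^y=e^{-f(y)}.
\label{eq:Z}
\end{equation}
Finally, expand \(G^{-1}\) at the origin and define the polynomials
\[
\pi_\ell(u)=[w^\ell]\frac1{1-uG^{-1}(w)}.
\]

\begin{theorem}[Capacity formula]
\label{thm:formula}
For every law in this section, \(C_q\leq\mu\log(1/\eta)\). The equality
\begin{equation}
C_q=\mu\log(1/\eta)
\label{eq:formula}
\end{equation}
holds if and only if \(\E\pi_\ell(\eta Z)\geq0\) for all \(\ell\geq1\). In that case \(P^*(\ell)=(q-1)\E\pi_\ell(\eta Z)\).
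\end{theorem}

\begin{IEEEproof}
Let \(Q(y)=(q-1)\eta^ye^{-f(y)}\) for \(y\geq1\). By \eqref{eq:Ef},
\[
D(W_\ell\Vert Q)=\ell\mu\log(1/\eta)-\log(q-1)\qquad\forall\ell.
\]
Lemma~\ref{lem:kkt} gives the bound, with equality exactly when \(Q=PW\) for a distribution \(P\). By \eqref{eq:Z}, \(Q\) has generating function
\begin{equation}
\widehat Q(z)=(q-1)\E\frac{\eta Zz}{1-\eta Zz}.
\label{eq:Qhat}
\end{equation}
The triangular system \(Q=PW\) says that \(\widehat Q=\widehat P\circ G\) as formal series. Its only real solution is \(P(\ell)=(q-1)\E\pi_\ell(\eta Z)\). If this solution is nonnegative, summing over \(y\) shows that it has total mass one.
\end{IEEEproof}

\section{Sharp Thresholds for the Geometric and Duplication Channels}

\subsection{The Geometric Channel}

Here \(G^{-1}(w)=w/(s+pw)\). Under the substitution \(w=s/(s+u)\), we have \(G^{-1}(w)=1/(1+u)\), \(t_1=u/(1+u)\), \(t_2=u/p\), and \(t_3=u/(s+u)\). The measure \(\nu(w)\,dw\) becomes \(\varphi(u)\,du/u\), where
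\begin{equation}
\begin{split}
\varphi(u)&=\chi(u/p)+\psi(u)-\psi(u/s),\\
\psi(u)&=\frac1{\log(1+u)}-\frac1u.
\end{split}
\label{eq:phi}
\end{equation}
Thus \eqref{eq:f} agrees with \eqref{eq:fgeo}. The function \(\psi\) decreases from \(1/2\) to \(0\).

\begin{theorem}
\label{thm:geo}
For the geometric sticky channel and every \(q\geq2\), formula \eqref{eq:formula} holds if and only if \(\eta\geq2p\).
\end{theorem}

\begin{IEEEproof}
We have \(\pi_\ell(u)=us^{-\ell}(u-p)^{\ell-1}\). Let \(\widetilde Z\) have the law of \(Z\) reweighted by \(Z/\E Z\). The test in Theorem~\ref{thm:formula} is then
\begin{equation}
\E(\widetilde Z-p/\eta)^n\geq0\qquad\text{for all odd }n\geq1.
\label{eq:odd}
\end{equation}
By \eqref{eq:Z}, \(\E\widetilde Z^y=e^{f(1)-f(y+1)}\). So \(\widetilde Z\) is distributed as the product of \(1/(1+u)\) over a Poisson process on \((0,\infty)\) with intensity
\begin{equation}
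\frac{\varphi(u)\,du}{u(1+u)}.
\label{eq:intensity}
\end{equation}
In particular, \(\Prb(\widetilde Z<\epsilon)>0\) for every \(\epsilon>0\). If \(p/\eta>1/2\), values near zero are farther from \(p/\eta\) than any value in \([p/\eta,1]\), and \eqref{eq:odd} fails for large \(n\).

Suppose now that \(p/\eta\leq1/2\), so that \(p<1/2\). Let \(V\) have the \(\mathrm{Beta}(\frac23,\frac23)\) law, which is symmetric about \(1/2\). We show that \(\widetilde Z\) stochastically dominates \(V\). This suffices, since then \(\E(\widetilde Z-p/\eta)^n\geq\E(V-\frac12)^n=0\) for odd \(n\).

The log-gamma integral gives
\[
\log\E V^y=-\int_0^\infty(1-e^{-yt})\frac{e^{-2t/3}-e^{-4t/3}}{t(1-e^{-t})}\,dt.
\]
Put \(t=\log(1+u)\). Then \(V\) has a Poisson representation of the same form as \(\widetilde Z\), with \(\varphi(u)\) in \eqref{eq:intensity} replaced by \(2\sinh(t/3)/t\geq2/3\). It is enough to prove
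\begin{equation}
\int_{u_0}^\infty\Bigl(\frac23-\varphi(u)\Bigr)\frac{du}{u(1+u)}\geq0\qquad\forall u_0>0.
\label{eq:tails}
\end{equation}
Indeed, generate both processes from one unit-rate process by inverting the tails of their intensities. By \eqref{eq:tails}, the \(k\)th largest point for \(\widetilde Z\) is then at most that for \(V\), so \(\widetilde Z\geq V\).

To prove \eqref{eq:tails}, note that
\[
\psi(e^t-1)=\frac12-\sum_{j\geq1}\frac{2t}{t^2+4\pi^2j^2}
\]
has derivative at least \(-1/12\). Therefore
\[
\psi(u)-\psi(u/s)\leq\frac1{12}\log\frac1s<\frac1{15}.
\]
By convexity, \(\chi(x)\leq(1+x)/2\) on \((0,1]\). Hence \(\frac23-\varphi(px)\geq g(x)\), where
\[
g(x)=\begin{cases}\frac1{10}-\frac x2,&x\leq1,\\[2pt] \frac35-\frac1x,&x>1.\end{cases}
\]
This function is negative exactly on \((\frac15,\frac53)\). Consequently, all tails of \(\int g(x)\frac{dx}{x(1+px)}\) are nonnegative if the tail from \(\frac15\) is. The ratio \((1+x/2)/(1+px)\) increases with \(x\), and \(g\) changes sign only once on \((\frac15,\infty)\), from negative to positive. So it suffices to check \(p=1/2\), where
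\[
\int_{1/5}^\infty\frac{g(x)\,dx}{x(1+x/2)}=\frac{11}{10}\log11-\log5-1=0.028\ldots>0.
\]
This proves \eqref{eq:tails}.
\end{IEEEproof}

\subsection{The Duplication Channel}

Here \(G(z)=sz+pz^2\), and \eqref{eq:f} becomes
\begin{equation}
f(y)=\int_0^1F(t)\bigl(\chi(t/p)+\chi(t/s)-\chi(t)\bigr)\frac{dt}t,
\label{eq:fdup}
\end{equation}
where \(F(t)=1-G^{-1}(1-t)^y\).

\begin{theorem}
\label{thm:dup}
For the elementary duplication channel and every \(q\geq2\), formula \eqref{eq:formula} holds if and only if
\begin{equation}
\eta\geq(2+2\sqrt2)\frac p{1-p}.
\label{eq:dupthr}
\end{equation}
\end{theorem}

\begin{IEEEproof}
Put \(\rho=p/s^2\) and \(r=r(u)=u^2/(p+su)=1/G(1/u)\). Condition \eqref{eq:dupthr} is equivalent to \(r(\eta)\geq4\rho\).

The Catalan numbers \(c_n\leq4^n/(n+1)\) are the moments of the Marchenko--Pastur law. So there is a random variable \(X\geq0\) with \(\E X^n=c_n\rho^n\), and
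\[
z=G^{-1}(w)=\frac1s\sum_{k\geq1}\E(-X)^{k-1}w^k.
\]
From \(w=sz+pz^2\) we obtain
\[
\frac{uz}{1-uz}=\frac{rw+(pr/u)z}{1-rw}.
\]
Since \(pr/(su)\leq\rho\), extracting coefficients gives, for \(\ell\geq1\),
\[
\pi_\ell(u)=r^\ell+\frac{pr}{su}\,\E\frac{r^\ell-(-X)^\ell}{r+X}\geq r^\ell-c_{\ell-1}\rho^\ell.
\]
Suppose \(r(\eta)\geq4\rho\). Then \(r(\eta Z)\geq4\rho Z^2\). By \eqref{eq:Ef} and \eqref{eq:Z}, \(\E Z^{2\ell}\geq e^{-H(W_{2\ell})}\geq1/(2\ell+1)\). Hence
\[
\E\pi_\ell(\eta Z)\geq(4\rho)^\ell\Bigl(\frac1{2\ell+1}-\frac1{4\ell}\Bigr)>0,
\]
and Theorem~\ref{thm:formula} applies.

Conversely, suppose \(Q=PW\) for a distribution \(P\), and \(r(\eta)<4\rho\). By positivity, \(\widehat P(G(z))=\widehat Q(z)<\infty\) for \(0\leq z<1/\eta\). So \(\widehat P\) is analytic in the disc \(|w|<1/r(\eta)\). With \(z_0=-s/(2p)\), this disc contains \(G([z_0,0])=[-1/(4\rho),0]\). The right side of \eqref{eq:Qhat} is analytic near the negative real axis, so \(\widehat Q=\widehat P\circ G\) extends to a neighborhood of \([z_0,0]\). As \(G'(z_0)=0\), we get \(\widehat Q'(z_0)=0\). But \eqref{eq:Qhat} shows that \(\widehat Q'(z_0)>0\).
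\end{IEEEproof}

The Appendix shows that the conditions of Theorems~\ref{thm:geo} and~\ref{thm:dup} define intervals \(0<p\leq p_q^{\rm geo}\) and \(0<p\leq p_q^{\rm dup}\).

\section{The Fuss--Catalan Family Below the Zero-Error Threshold}

Let \(b=d+1\), so that
\[
G(z)=sz+pG(z)^{d+1},\qquad G^{-1}(w)=(w-pw^{d+1})/s.
\]
By \cite[Thm.~9]{Kov26}, \(C_q=C_{0,q}\) exactly when \(p\geq\lambda_{q,d}^{-d}\). We treat both ends of the remaining range. Put
\[
r=\bigl((d+1)p\bigr)^{1/d},\qquad u_*=sr(d+1)/d.
\]

\begin{theorem}[Low noise]
\label{thm:fclow}
Let \(0<p<\frac1{d+1}\). Formula \eqref{eq:formula} holds if \(qu_*\leq1-(d+2)H(K)\), and fails if \(qu_*>e^{H(K)}\).
\end{theorem}

\begin{IEEEproof}
By \eqref{eq:gnb} and Stirling's formula, every \(G^\ell\) has radius of convergence \(1/u_*\), whereas \(\widehat Q\) has radius \(1/\eta\). Thus \(Q=PW\) requires \(\eta\geq u_*\), and the second assertion follows from \eqref{eq:etabounds}.

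For the first, put \(\epsilon_\ell=\pi_\ell(u)/r^\ell\), with \(\epsilon_0=1\) and \(\epsilon_\ell=0\) for \(\ell<0\). For \(\ell\geq1\),
\[
d\,\epsilon_\ell=\frac u{u_*}\bigl((d+1)\epsilon_{\ell-1}-\epsilon_{\ell-d-1}\bigr).
\]
If \(u\geq u_*\), then \(\epsilon_\ell-\epsilon_{\ell-1}\geq1/d\) for \(\ell\geq1\), by induction. Indeed, the earlier instances give \(\epsilon_{\ell-1}-\epsilon_{\ell-d-1}\geq1\), and the recurrence then gives \(d\epsilon_\ell\geq d\epsilon_{\ell-1}+1\). Hence \(\epsilon_\ell\geq\ell/d\).

For \(0<u<u_*\), we use Rogosinski's bound for typically real functions \cite{Rog32}. In the disc \(|w|<1/r\), the imaginary part of \(G^{-1}(w)\) has the sign of \(\operatorname{Im}w\), because \(|\operatorname{Im}w^{d+1}|\leq(d+1)|w|^d|\operatorname{Im}w|\). On the real diameter, \(G^{-1}(w)<G^{-1}(1/r)=1/u_*\). So \(T(w)=1/(1-uG^{-1}(w))\) is analytic in the disc, with \(\operatorname{Im}T\geq0\) in its upper half. For \(x<1/r\),
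\[
\pi_\ell(u)x^\ell=\frac2\pi\int_0^\pi\operatorname{Im}T(xe^{it})\sin\ell t\,dt.
\]
Using \(|\sin\ell t|\leq\ell\sin t\) and letting \(x\uparrow1/r\), we get \(|\epsilon_\ell|\leq\ell\epsilon_1\leq\ell(d+1)/d\).

Combining the two cases,
\[
\E\pi_\ell(\eta Z)\geq\frac{\ell r^\ell}d\bigl(1-(d+2)\Prb(\eta Z<u_*)\bigr).
\]
Since \(\eta\geq1/q\) and \(\E(1-Z)\leq f(1)\leq H(K)\), Markov's inequality gives
\[
\Prb(\eta Z<u_*)\leq\frac{H(K)}{1-qu_*}\leq\frac1{d+2}.
\]
Theorem~\ref{thm:formula} now applies.
\end{IEEEproof}

\begin{remark}[Asymptotic sharpness]
\textnormal{Let \(p_0=d^d(d+1)^{-d-1}q^{-d}\), so that \(qu_*=s(p/p_0)^{1/d}\). With \(m=p/(1-bp)\), the maximum-entropy bound gives
\begin{equation}
H(K)\leq m\bigl(1+\log(1+1/m)\bigr).
\label{eq:HK}
\end{equation}
If \(p/p_0\) is fixed and \(q^d\to\infty\), then \(d^2H(K)\to0\). So \eqref{eq:formula} eventually holds when \(p/p_0<1\) and eventually fails when \(p/p_0>1\).\myqed}
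\end{remark}

\begin{theorem}[Near the zero-error threshold]
\label{thm:fchigh}
Let \(\lambda=\lambda_{q,d}\), and suppose
\[
\frac{d+2}{2(d+1)}\lambda^{-d}\leq p\leq\min\Bigl\{\lambda^{-d},\frac1{d+1}\Bigr\}.
\]
Then \(C_q=\log\Lambda\), where \(\Lambda\) is the unique positive root of
\begin{equation}
(q-1)\Bigl[\frac s\Lambda(p\Lambda^d)^{p/s}+\sum_{j=2}^{d+1}\Lambda^{-j}\Bigr]=1.
\label{eq:Lambda}
\end{equation}
\end{theorem}

\begin{IEEEproof}
The left side decreases strictly in \(\Lambda\), because \(dp\leq s\). Put \(x=p\Lambda^d\). The weighted AM--GM inequality gives \(sx^{p/s}+p/x\geq1\). So the left side is at least \((q-1)\sum_{j=1}^d\Lambda^{-j}\), with equality at \(x=1\). Hence the root exists and satisfies \(\lambda\leq\Lambda\leq p^{-1/d}\). Define
\begin{align*}
P(1)&=(q-1)\Lambda^{-1}x^{p/s},\\
P(j)&=(q-1)\Lambda^{-j},\qquad2\leq j\leq d,\\
P(d+1)&=(q-1)\Lambda^{-d-1}(1-x^{1/s})\geq0.
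\end{align*}
Since \(W_1=s\delta_1+pW_{d+1}\),
\[
Q=PW=sP(1)\delta_1+(q-1)\sum_{j=2}^{d+1}\Lambda^{-j}W_j.
\]
This has mass one by \eqref{eq:Lambda}, and its components have disjoint supports. Thus \(D(W_j\Vert Q)=j\log\Lambda-\log(q-1)\) for \(2\leq j\leq d+1\), and
\[
D(W_1\Vert Q)=s\log\frac1{P(1)}+p\log\frac{p\Lambda^{d+1}}{q-1}=\log\frac\Lambda{q-1}.
\]
Formula \eqref{eq:gnb} remains valid at \(p=\frac1{d+1}\). For \(m\geq2\) and \(y=m+dk\), it gives
\[
\frac{W_{m+d}(y)}{W_m(y)}=\frac{(m+d)k}{mp\,(m-1+(d+1)k)}\leq\frac{d+2}{2(d+1)p}\leq\Lambda^d.
\]
Iterating this bound gives \eqref{eq:dual} with \(c=\log\Lambda\) for all \(\ell>d+1\). Lemma~\ref{lem:kkt} completes the proof.
\end{IEEEproof}

\section{Parameter Regimes and Explicit Examples}

The bound \(\eta\geq1/q\) shows that, for every \(q\),
\[
p_q^{\rm geo}\geq\frac1{2q},\qquad p_q^{\rm dup}\geq\frac1{1+(2+2\sqrt2)q}.
\]
Concavity gives more. By \eqref{eq:Ef}, \(f(\mu)\geq H(K)\), and so \(f(1)\geq H(K)/\mu\). For \(\mu\leq2\) and \(0<x<1\), it follows that
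\[
\sum_{y\geq1}x^ye^{-f(y)}\leq xe^{-H(K)/\mu}+\frac{x^2}{1-x}e^{-H(K)}.
\]
The right side is below \(0.98\) for the geometric law with \(p=0.35\) and \(x=2p\). It is below \(0.85\) for the duplication law with \(p=0.1\) and \(x=(2+2\sqrt2)p/s\). Hence \(p_2^{\rm geo}\geq0.35\) and \(p_2^{\rm dup}\geq0.1\). A rough numerical evaluation, not used in any proof, puts these thresholds near \(0.42\) and \(0.117\).

\begin{table}[ht]
\centering
\caption{Some proved ranges with exact capacity}
\label{tab:regimes}
\begin{tabular}{@{}lll@{}}
\toprule
Channel & Range & Capacity\\
\midrule
geometric, \(q=2\) & \(p\leq0.35\) & \eqref{eq:formula}\\
geometric, \(q=4\) & \(p\leq1/8\) & \eqref{eq:formula}\\
geometric, \(q=4\) & \(p\geq0.827\) & \(\log3\)\\
duplication, \(q=2\) & \(p\leq0.1\) & \eqref{eq:formula}\\
Fuss--Catalan, \(q=d=2\) & \(p\leq0.016\) & \eqref{eq:formula}\\
Fuss--Catalan, \(q=d=2\) & \(0.255\leq p\leq1/3\) & \(\log\Lambda\)\\
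\bottomrule
\end{tabular}
\end{table}

The last two rows of Table~\ref{tab:regimes} concern the binary \(d=2\) family singled out in \cite{Kov26}. They follow from Theorem~\ref{thm:fclow} with \eqref{eq:HK}, and from Theorem~\ref{thm:fchigh}. At \(p=1/3\), equation \eqref{eq:Lambda} reads \(\Lambda^{-2}+\Lambda^{-3}=1-2/\sqrt{27}\). The capacity is therefore \(0.697\ldots\) bits per symbol; the bounds in \cite{Kov26} were \(0.694\ldots\) and \(0.792\ldots\).

\section{Conclusion}

Theorem~\ref{thm:criterion} settles, for every sticky channel, when zero-error codes attain the Shannon capacity. At low noise, the capacity of the geometric, duplication, and Fuss--Catalan channels is given by the single formula \eqref{eq:formula}. For the first two, the range of validity is known exactly, and the capacity is strictly smaller than the formula beyond it.

We have not determined any of these capacity curves in full. The duplication channel remains open above \(p_q^{\rm dup}\). The geometric channel remains open above \(p_q^{\rm geo}\), except in the range \eqref{eq:high}, which is nonempty only for \(q\geq4\). For the Fuss--Catalan family, the interval between Theorems~\ref{thm:fclow} and~\ref{thm:fchigh} is open, as is the question whether the necessary condition \(\eta\geq u_*\) for \eqref{eq:formula} is also sufficient.

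\appendix[The Low-Noise Ranges Are Intervals]

The two conditions have the form \((q-1)\sum_yx^ye^{-f(y)}\leq1\), with \(x=2p\) or \(x=(2+2\sqrt2)p/s\). They hold for small \(p\), fail for \(p\geq1/2\), and are closed conditions by Fatou's lemma. It suffices to show that \(p^ye^{-f(y)}\) is nondecreasing on \(0<p<1/2\), that is, \(p\,\partial_pf(y)\leq y\) for integers \(y\geq1\).

For the geometric law, put \(F(u)=1-(1+u)^{-y}\) and use \eqref{eq:phi}. Rescale \(u\) by \(p\) in the \(\chi\) term before differentiating, and integrate the derivative of the \(\psi\) term by parts. This gives
\begin{align*}
p\,\partial_pf(y)&=\int_0^\infty F'(u)\Bigl[\chi(u/p)+\frac ps\psi(u/s)\Bigr]du\\
&\leq\int_0^\infty F'(u)\Bigl[\min\Bigl\{1,\frac1{2u}\Bigr\}+\psi(u)\Bigr]du.
\end{align*}
The last integral is always at most \(3/2\). For \(y=1\) it equals \(\frac12\log3+1-\gamma_{\rm E}<1\), where \(\gamma_{\rm E}\) is Euler's constant.

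For the duplication law, the function \(F\) in \eqref{eq:fdup} is nonincreasing in \(p\), and the bracket is nonnegative. The dependence of \(F\) on \(p\) therefore contributes a nonpositive term. For fixed \(F\), which increases from \(0\) to \(1\), and for \(0<c<1\), rescaling gives
\[
c\,\partial_c\int_0^1F(t)\chi(t/c)\frac{dt}t=\int_0^1F'(t)\chi(t/c)\,dt-c,
\]
which lies in \([-c,1-c]\). Taking \(c=p\) and \(c=s\) yields \(p\,\partial_pf(y)\leq(1-p)+p=1\).

\end{document}
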